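\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\twomat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

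\begin{document}

\title[A Short Proof of the Long-Time Asymptotics of MKdV]
{A Short Proof of the Long-Time Asymptotics of the Modified KdV Equation
in Weighted Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Liu on the long-time behavior
of the defocusing modified Korteweg--de Vries equation with large data in
weighted Sobolev spaces. The Riemann--Hilbert problem is never moved off the
real line, and no $\overline\partial$-problem or small-norm problem is solved.
In the oscillatory region the error is given by an exact identity, which we
estimate by an energy inequality and an integration by parts. The other four
regions follow together from one perturbation estimate for the Marchenko
equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the behavior as $t\to\infty$ of real solutions of the
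defocusing modified KdV (MKdV) equation
\begin{equation}\label{MKDV}
u_t+u_{xxx}-6u^2u_x=0,\qquad u(\cdot,0)=u_0 .
\end{equation}
The Cauchy problem on the line is well understood. Kenig--Ponce--Vega
\cite{KPV} solved it locally in $H^s$ for $s\ge\frac14$, and
Harrop-Griffiths--Killip--Visan \cite{HGKV} solved it globally for
$s>-\frac12$. For small localized data the asymptotics can be found by PDE
methods; see Hayashi--Naumkin \cite{HN}, Germain--Pusateri--Rousset \cite{GPR}
and Harrop-Griffiths \cite{HG}.

\smallskip

For large data one uses inverse scattering. After work of Segur--Ablowitz
\cite{SA} and Its \cite{Its}, Deift and Zhou \cite{DZ93} determined the
asymptotics for Schwartz data by nonlinear steepest descent. Lenells \cite{Le}
gave a more direct version of their argument in the oscillatory region, for
data with finite smoothness and decay. Charlier--Lenells \cite{ChL} expanded
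Schwartz solutions to all orders in the self-similar region.

\smallskip

Two methods are available for rough reflection coefficients. The first exploits
cancellation in Cauchy integrals on the real line, as in Varzugin \cite{Va},
Deift--Zhou \cite{DZ03} and Do \cite{Do}. For the nonlinear Schr\"odinger
equation with reflection coefficient in $H^1$ it gives the error
$\calO(t^{-3/4+\epsilon})$ \cite{DZ03}. The second is the
$\overline\partial$-method of Dieng, McLaughlin and Miller \cite{DM,DMM}, which
removes the $\epsilon$. Chen and Liu \cite{CL} used the second method to
describe the solutions of \eqref{MKDV} in five regions of the $(x,t)$-plane.
Our purpose is to prove their theorem by a more elementary argument.

\subsection{Direct and inverse scattering formalism}

Let $H^{k,j}=\{f\in H^k(\bbR):\langle x\rangle^jf\in L^2\}$ and
$\sigma_3=\diag(1,-1)$. For real $u_0\in H^{0,1}$ and $z\in\bbR$, let
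$\Psi^\pm$ solve
\begin{equation}\label{Lax}
\Psi_x=-iz\sigma_3\Psi+\twomat{0}{iu_0}{-iu_0}{0}\Psi,
\qquad \lim_{x\to\pm\infty}\Psi^\pm e^{ixz\sigma_3}=I .
\end{equation}
Write $\Psi^-=\Psi^+T(z)$. The reflection coefficient is $r=T_{21}/T_{11}$, and
it satisfies
\begin{equation}\label{r}
r(-z)=-\overline{r(z)},\qquad \rho:=\|r\|_\infty<1 .
\end{equation}
By Zhou \cite{Z98}, for each integer $k\ge0$ the map $u_0\mapsto r$ is a
continuous bijection from the real functions in $H^{k,1}$ onto the functions in
$H^{1,k}$ that satisfy \eqref{r}. In particular $r\in H^1\cap L^1$ when
$u_0\in H^{2,1}$. The inverse map is given by the following Riemann--Hilbert
problem (RHP), where $\calH^2_\pm$ are the Hardy spaces of the half-planes
$\bbC^\pm$.

\begin{problem}\label{RHP}
Let $r\in H^1\cap L^1$ satisfy \eqref{r}, and let $\theta=4tz^3+xz$. Find a
$2\times2$ matrix function $m$ with $m-I\in\calH^2_\pm$ on $\bbC^\pm$, whose
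boundary values on $\bbR$ satisfy
\begin{equation}\label{jump}
m_+=m_-v,\qquad v=\twomat{1-|r|^2}{-\bar re^{-2i\theta}}{re^{2i\theta}}{1}.
\end{equation}
\end{problem}

Since $\rho<1$, this problem has exactly one solution, given by a Neumann
series \cite[Section 2]{DZ03}. The solution of \eqref{MKDV} is
\begin{equation}\label{recon}
u(x,t)=2\lim_{z\to i\infty}z\,m_{12}(z)
=\frac i\pi\int_\bbR(m_+-m_-)_{12}\,dz .
\end{equation}
The two expressions agree because $m-I$ is the Cauchy integral of
$m_+-m_-\in L^1\cap L^2$.

\subsection{Main results}

Fix $M>1$. For $t\ge1$ put
\[
z_0=\sqrt{\frac{|x|}{12t}},\qquad \tau=z_0^3t,\qquad
\kappa=-\frac1{2\pi}\log\big(1-|r(z_0)|^2\big).
\]
The five regions are:
\begin{itemize}
\item Region I: $x<0$, $M^{-1}\le z_0\le M$, $\tau\ge1$;
\item Region II: $x<0$, $M^{-1}\le\tau\le M$;
\item Region III: $\tau\le M$;
\item Region IV: $x>0$, $z_0\le M$, $\tau\ge M^{-1}$;
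\item Region V: $x>0$, $z_0\ge M^{-1}$.
\end{itemize}
There are two leading terms. The oscillatory one is
\begin{gather}
u_{\rm osc}(x,t)=\Big(\frac{\kappa}{3tz_0}\Big)^{1/2}
\cos\big(16\tau-\kappa\log(192\tau)+\phi(z_0)\big),\notag\\
\phi(z_0)=\arg\Gamma(i\kappa)-\frac\pi4-\arg r(z_0)
-\frac1\pi\int_{-z_0}^{z_0}
\log\Big(\frac{1-|r(s)|^2}{1-|r(z_0)|^2}\Big)\frac{ds}{s-z_0},\label{phi}
\end{gather}
with $u_{\rm osc}=0$ if $r(z_0)=0$. The self-similar one is
\[
u_{\rm ss}(x,t)=\frac1{(3t)^{1/3}}P\Big(\frac{x}{(3t)^{1/3}}\Big).
\]
Here $P$ is the solution of the Painlev\'e II equation $P''=sP+2P^3$ with
$P(s)\sim ir(0)\Ai(s)$ as $s\to+\infty$. Note that $ir(0)\in(-1,1)$ by
\eqref{r}, and that $P=0$ if $r(0)=0$.

\begin{theorem}[Chen--Liu]\label{thm:main}
Let $u_0\in H^{2,1}$ be real, and let $u$ be the solution \eqref{recon} of
\eqref{MKDV}. Then
\begin{enumerate}
\item[(i)] $u=u_{\rm osc}+\calO\big((z_0t)^{-3/4}\big)$ in Region I;
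\item[(ii)] $u=u_{\rm ss}+\calO\big((z_0t)^{-3/4}\big)$ in Region II;
\item[(iii)] $u=u_{\rm ss}+\calO\big(t^{-1/2}\big)$ in Region III;
\item[(iv)] $u=u_{\rm ss}+\calO\big((t\tau)^{-1/2}\big)$ in Region IV;
\item[(v)] $u=\calO\big(t^{-1}\big)$ in Region V.
\end{enumerate}
The constants depend only on $M$ and on upper bounds for $\|r'\|_2$ and
$(1-\rho)^{-1}$.
\end{theorem}

We obtain slightly more than \cite{CL}. The error in (iv) has a second term
there, which turns out to be unnecessary. Also, Proposition \ref{prop:osc}
covers the zone $z_0\to0$, $\tau\to\infty$ between Regions I and II.

\begin{remark}\label{rem:statement}
The statement printed in \cite{CL} has to be made precise in three places.
\begin{enumerate}
\item The list of regions there gives only $\tau\ge M^{-1}$ for Region II, and
the remark following the list takes $\tau$ bounded above. An upper bound is
needed. Otherwise Region II would contain Region I, and (ii) would contradict
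(i) whenever $r(0)=0\ne r(z_0)$.
\item The dependence on $\rho$ is left implicit there. Remark \ref{rem:rho}
shows that it cannot be avoided in (i), and that it can be dropped from
(ii)--(v) for large $t$.
\item The limit in \eqref{recon} and the integral in \eqref{phi} are printed
there with the opposite signs. Our sign in \eqref{recon} is the one dictated by
\eqref{Lax}, and agrees with \cite{ChL}. The last term of \eqref{phi} is the
argument of the factor $e^{2\chi(z_0)}$, which is also what the computation in
\cite[Section 4]{CL} produces.
\end{enumerate}
\end{remark}

As in \cite{CL}, the uniformity of the constants gives an extension to rough
data.

\begin{theorem}[Chen--Liu]\label{thm:rough}
Let $u_0\in H^{k,1}$ be real, with $k\ge0$, and let $u$ be the global solution
constructed in \cite{HGKV}. Then \textup{(i)--(v)} hold for each $t\ge1$ and
almost every $x$.
\end{theorem}

\subsection{Notations}

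Constants in $\lesssim$ and $\calO$ have the dependence stated in Theorem
\ref{thm:main}. We write $\langle x\rangle=(1+x^2)^{1/2}$, $E_{12}$ and
$E_{21}$ for the off-diagonal matrix units, and $[F]=F_+-F_-$ for the jump of
$F$ across $\bbR$. For matrix functions,
$\langle A,B\rangle=\int\tr AB^*$.

Let $\Pi_\pm$ be the orthogonal projections associated with
$L^2(\bbR)=\calH^2_+\oplus\calH^2_-$. Complex conjugation exchanges the two
summands, so
\begin{equation}\label{dual}
\|\Pi_\mp h\|_2=\sup\Big\{\Big|\int_\bbR hg\Big|:\
g\in\calH^2_\pm,\ \|g\|_2=1\Big\}.
\end{equation}
Let $\calP h$ be the Poisson integral of $h$, in either half-plane. A function
in $\calH^2_\pm$ is the Poisson integral of its boundary values, and
\begin{equation}\label{poisson}
|\calP h|\le\|h\|_\infty,\qquad
|\calP h(z)|\le|\Imag z|^{-1/2}\|h\|_2,\qquad
\|\calP h(\cdot+iy)\|_2\le\|h\|_2 .
\end{equation}

\subsection{Some discussion}

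In Region I, the proof in \cite{CL} extends the jump matrix into eight sectors,
builds a parametrix from two local models by solving a small-norm RHP, and then
solves a $\overline\partial$-problem. Each of the other regions requires a
further deformation. We replace these steps as follows.

\smallskip

After the usual conjugation (Section \ref{sec:conj}), $u$ is the integral of
the jump of a matrix function $N$. If $Y$ is the parabolic cylinder model, then
the jump of $NY^{-1}$ is an oscillatory function whose amplitude vanishes at the
stationary point. It contains the unknown $N$ as a factor, and this is why one
normally has to solve an equation for $NY^{-1}$. But $N$ is analytic, so an
integration by parts requires only a bound on its size. It is enough to know
that $N_\pm$ is a bounded function plus a term of size $t^{-1/4}$ in $L^2$, and
this follows from the positivity of $v+v^*$. This observation (Section
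\ref{sec:osc}) is the main point of the paper. Once the model has been recalled
(Section \ref{sec:model}), one residue gives $u_{\rm osc}$ with the error
$t^{-3/4}$ (Section \ref{sec:asy}).

\smallskip

In Regions II--V, the Marchenko operator is within $\calO(t^{-1/6})$ of the
Hankel operator whose kernel is $ir(0)\Ai$. This gives a single estimate for all
four regions (Section \ref{sec:ss}), and the Painlev\'e RHP is not needed.

\smallskip

Many ingredients are borrowed. The conjugation is from \cite{DZ93}, the model
from \cite{Its,DZ93}, and the evaluation of the leading term on a circle is as
in \cite{Le}. The positivity argument is a quantitative form of Zhou's vanishing
lemma \cite{Z89}. The smallness of Hardy projections of oscillatory functions is
the central idea of \cite{Va,DZ03,Do}. Lemma \ref{lem:osc} is a scalar relative
of the use of Stokes' theorem in \cite{DMM}. Estimating the Marchenko equation
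to the right of the oscillatory region is a classical approach; see Tanaka
\cite{Ta}, Segur--Ablowitz \cite{SA} and Schuur \cite{Sch}.

Beyond the scattering formalism above, the proof of Theorem \ref{thm:main}
quotes only facts about special functions: the formulas \eqref{Dconn} and
\eqref{Dasy} for Weber's function, standard properties of $\Ai$, and the
representation \eqref{AS} of $P$.

\section{Conjugation}\label{sec:conj}

Let $x<0$, $z_0\le M$ and $\tau\ge1$. The function $m(z_0z)$ solves Problem
\ref{RHP} with reflection coefficient $r(z_0z)$ and phase $4\tau(z^3-3z)$. This
rescaling divides both $u$ and $u_{\rm osc}$ by $z_0$, preserves $\rho$, and
multiplies $\|r'\|_2$ by $z_0^{1/2}\le M^{1/2}$. Accordingly, in Sections
\ref{sec:conj}--\ref{sec:asy} we work under the normalization
\begin{equation}\label{normal}
z_0=1,\qquad t=\tau\ge1,\qquad \theta=4t(z^3-3z).
\end{equation}

Let $L=\log\big((1-|r|^2)/(1-|r(1)|^2)\big)$ on $[-1,1]$, and $L=0$ elsewhere.
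Using principal branches, define
\[
\chi(z)=\frac1{2\pi i}\int_{-1}^1\frac{L(s)}{s-z}\,ds,\qquad
\delta(z)=\Big(\frac{z-1}{z+1}\Big)^{i\kappa}e^{\chi(z)} .
\]

\begin{lemma}\label{lem:delta}
\begin{enumerate}
\item[(i)] $\|\chi_\pm\|_{H^1}\lesssim1$. Both $\chi_+(1)$ and $\chi_-(1)$ equal
the absolutely convergent integral $\chi(1)$, which is purely imaginary.
\item[(ii)] $|\delta|+|\delta^{-1}|\lesssim1$, and $\delta-1$ and
$\delta^{-1}-1$ belong to $\calH^2_\pm$ on $\bbC^\pm$.
\item[(iii)] $\delta_+=(1-|r|^2)\delta_-$ on $(-1,1)$, $\delta$ is analytic off
$[-1,1]$, and $\delta(z)=\overline{\delta(-\bar z)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|r|$ is even, $L$ vanishes at both $\pm1$, so
$\|L\|_{H^1(\bbR)}\lesssim1$. The same bound holds for $\chi_\pm=\pm\Pi_\pm L$.
Hence $\chi=\calP\chi_\pm$ is bounded, and continuous up to the boundary of each
half-plane. Its limits at $1$ are found by dominated convergence, because
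$|L(s)|\lesssim|s-1|^{1/2}$. The first factor of $\delta$ has modulus between
$e^{-\pi\kappa}$ and $e^{\pi\kappa}$, and $\delta$ is analytic at $\infty$ with
value $1$. This gives (ii). Part (iii) follows from $[\chi]=L$ and the evenness
of $L$.
\end{proof}

Set $N=m\delta^{-\sigma_3}$, so that $N-I\in\calH^2_\pm$. Multiplying out shows
that
\begin{equation}\label{factor}
\delta_-^{\sigma_3}v\,\delta_+^{-\sigma_3}=(I+w^-)(I+w^+),
\end{equation}
where
\begin{equation}\label{w}
(w^+,w^-)=
\begin{cases}
\big(r\delta^{-2}e^{2i\theta}E_{21},\ -\bar r\delta^2e^{-2i\theta}E_{12}\big),
&|z|>1,\\[6pt]
\Big(\dfrac{-\bar r\,\delta_+^2e^{-2i\theta}}{1-|r|^2}E_{12},\
\dfrac{r\,\delta_-^{-2}e^{2i\theta}}{1-|r|^2}E_{21}\Big),&|z|<1.
\end{cases}
\end{equation}
Since $(w^\pm)^2=0$, the jump relation becomes
\begin{equation}\label{Njump}
N_+(I-w^+)=N_-(I+w^-),\qquad\text{that is,}\qquad [N]=N_+w^++N_-w^- .
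\end{equation}
By \eqref{r} and uniqueness, $m(z)=\sigma_3\overline{m(-\bar z)}\sigma_3$, and
$N$ has the same symmetry. Also \eqref{recon} holds with $N$ in place of $m$,
because $\delta(\infty)=1$. Therefore
\begin{equation}\label{uN}
u=2\Real\Big(\frac i\pi\int_0^\infty[N]_{12}\,dz\Big).
\end{equation}

\section{Oscillatory integrals and an a priori bound}\label{sec:osc}

Let $\Omega=\{z\neq0:0<\arg z\le2\pi/3\}$. Put $\vartheta=-\theta$ on $(-1,1)$
and $\vartheta=\theta$ on the rest of $\bbR$.

\begin{definition}
An \emph{amplitude} on an interval is a locally absolutely continuous function
$f$ with $\|f\|_\infty+\|f'\|_2\lesssim1$. A function $g$ is \emph{admissible}
if it is analytic near $\Omega$, has nontangential limits $g_+$ almost
everywhere on $(0,\infty)$, and satisfies
\[
|g|\lesssim1+\calP h\ \text{ on }\Omega,\qquad
\text{for some $h\ge0$ with }\|h\|_2\lesssim t^{-1/4}.
\]
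\end{definition}

On each of the three intervals in \eqref{w}, the nonzero entry of $w^\pm$ is the
product of an amplitude, a power of $\delta_\pm$, and $e^{\pm2i\vartheta}$.

\begin{lemma}\label{lem:osc}
Let $J$ be one of the intervals $(0,1)$, $(1,2)$, $(2,\infty)$. If $f$ is an
amplitude on $J$ and $g$ is admissible, then
\[
\Big|\int_Jf\,g_+\,e^{2i\vartheta}\,ds\Big|\lesssim t^{-1/2}|f(1)|+t^{-3/4}.
\]
For $J=(2,\infty)$ the first term is absent, and the integral may be improper.
\end{lemma}

\begin{proof}
Extend $\vartheta$ from $J$ to $\bbC$ as a polynomial. Let $\omega=e^{2\pi i/3}$
if $J=(0,1)$, and $\omega=e^{\pi i/3}$ otherwise. For $s\in\bar J$ and $y>0$,
the point $s+\omega y$ lies in $\Omega$, and
\[
\Imag\vartheta(s+\omega y)=6\sqrt3\,t\,\big(|s^2-1|\,y+sy^2\big).
\]
It follows that
\[
\big|e^{2i\vartheta(s+\omega y)}\big|\lesssim e^{-\lambda(s)y},\qquad
\lambda(s)=t^{1/2}+t|s-1| .
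\]
Indeed, for $s\le\frac12$ the term linear in $y$ suffices, and for
$s\ge\frac12$ we also use $ty^2\ge t^{1/2}y-1$.

Let $W(s)$ be the integral of $ge^{2i\vartheta}$ along the ray
$s+\omega\bbR^+$. Then
\[
|W(s)|\lesssim\frac1{\lambda(s)}
+\int_0^\infty e^{-\lambda(s)y}\,\calP h(s+\omega y)\,dy .
\]
The second bound in \eqref{poisson} gives
$|W|\lesssim\lambda^{-1}+t^{-1/4}\lambda^{-1/2}$. Thus
\[
|W(1)|\lesssim t^{-1/2},\qquad |W(s)|\lesssim t^{-3/4}\ \text{ at }s=0,2,\qquad
W(\infty)=0 .
\]
The third bound in \eqref{poisson} and Minkowski's inequality give
\[
\|W\|_{L^2(J)}\lesssim\|\lambda^{-1}\|_2
+\|h\|_2\int_0^\infty e^{-t^{1/2}y}\,dy\lesssim t^{-3/4}.
\]

For $[a,b]\subset\bar J$, apply Cauchy's theorem to the parallelogram
$[a,b]+\omega[\epsilon,1/\epsilon]$ and let $\epsilon\to0$. The integral over
the far side tends to zero. On the near side, $g(\cdot+\omega\epsilon)$ is
bounded in $L^2(a,b)$ and tends to $g_+$ almost everywhere, hence in
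$L^1(a,b)$. So $\int_a^bg_+e^{2i\vartheta}=W(a)-W(b)$. Integrating by parts,
\[
\int_Jfg_+e^{2i\vartheta}=-fW\Big|_{\partial J}+\int_Jf'W,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

By complex conjugation, the lemma also bounds $\int_Jfg_-e^{-2i\vartheta}$ when
$\overline{g(\bar z)}$ is admissible. Since $\vartheta$ is odd, both versions
transfer to $-J$ by the reflection $z\mapsto-\bar z$. We use these variants
freely.

\begin{proposition}\label{prop:apriori}
There is $h\ge0$ with $\|h\|_2\lesssim t^{-1/4}$ such that
\begin{equation}\label{apriori}
|N|\lesssim1+\calP h,\qquad |N_{11}-1|\le\calP h
\qquad\text{on }\bbC\setminus\bbR .
\end{equation}
\end{proposition}

\begin{proof}
Let $X_\pm=m_\pm-(I\pm w^\pm)\delta_\pm^{\sigma_3}\in L^2$. By \eqref{factor},
$X_+=X_-v$. Since $m_\pm-\delta_\pm^{\sigma_3}\in\calH^2_\pm$, we have
$\Pi_\mp X_\pm=\mp\Pi_\mp(w^\pm\delta_\pm^{\sigma_3})$.

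If $g\in\calH^2_+$ has norm one, then $t^{-1/4}\delta^{\pm1}g$ is admissible.
Lemma \ref{lem:osc}, applied to the six intervals $\pm J$, gives
$|\int w^+\delta_+^{\sigma_3}g|\lesssim t^{1/4}t^{-1/2}$. The same argument
applies to $w^-$ and $g\in\calH^2_-$. So by \eqref{dual},
\[
\|\Pi_-X_+\|_2+\|\Pi_+X_-\|_2\lesssim t^{-1/4}.
\]
Now $\frac12(v+v^*)=\diag(1-|r|^2,1)$, and $\|X_+\|_2\lesssim\|X_-\|_2$. Hence
\begin{align*}
(1-\rho^2)\|X_-\|_2^2\le\Real\langle X_+,X_-\rangle
&=\Real\langle\Pi_-X_+,X_-\rangle+\Real\langle X_+,\Pi_+X_-\rangle\\
&\lesssim t^{-1/4}\|X_-\|_2 ,
\end{align*}
and so $\|X_\pm\|_2\lesssim t^{-1/4}$. On $\bbC^\pm$ we have
\[
N-I=\calP(N_\pm-I)=\pm\calP w^\pm+\calP\big(X_\pm\delta_\pm^{-\sigma_3}\big).
\]
The first term on the right is bounded and has zero diagonal. So we may take
$h=\sum_\pm|X_\pm\delta_\pm^{-\sigma_3}|$.
\end{proof}

\section{The Localized Riemann--Hilbert Problem}\label{sec:model}

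We need the model of \cite{Its,DZ93} with its jump on the real line. We include
the verification in order to fix the constants. Let $q\in\bbC$ with
$|q|=|r(1)|$. Define $w_0^\pm(\zeta)$ by replacing $(r,\delta,\theta)$ with
$(q,\zeta^{i\kappa},\zeta^2/4)$ in \eqref{w}, using the first line for $\zeta>0$
and the second for $\zeta<0$. Put
\begin{equation}\label{beta}
\beta=\sqrt\kappa\,e^{i(\arg\Gamma(i\kappa)-\pi/4-\arg q)},
\end{equation}
with $\beta=0$ if $q=0$.

\begin{lemma}\label{lem:model}
There is an analytic matrix function $Y$ on $\bbC\setminus\bbR$, continuous up
to each side of $\bbR\setminus\{0\}$, such that $\det Y=1$, $|Y|\lesssim1$, and
\begin{gather}
Y_+(I-w_0^+)=Y_-(I+w_0^-),\label{Yjump}\\
Y(\zeta)=I+\frac1\zeta\twomat0\beta{\bar\beta}0
+\calO\big(|\zeta|^{-2}+e^{-|\zeta||\Imag\zeta|/2}\big),\qquad|\zeta|\ge1.
\label{Yasy}
\end{gather}
\end{lemma}

\begin{proof}
If $q=0$, take $Y=I$. Otherwise we use Weber's entire function $D_\nu$. By
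\cite[\S12.2, \S12.9]{DLMF},
\begin{align}
D_\nu(p)&=e^{-i\pi\nu}D_\nu(-p)
+\frac{\sqrt{2\pi}}{\Gamma(-\nu)}e^{-i\pi(\nu+1)/2}D_{-\nu-1}(ip),\label{Dconn}\\
e^{p^2/4}D_\nu(p)&=p^\nu\big(1+\calO(p^{-2})\big)
+\calO\big(p^{-\nu-1}e^{p^2/2}\big),
\qquad|p|\ge1,\ |\arg p|\le\tfrac{3\pi}4.\label{Dasy}
\end{align}
The estimate is uniform for bounded $\nu$, and its last term can be omitted when
$|\arg p|\le\pi/2$. Let
$U_\nu^\alpha(\zeta)=e^{i\alpha\nu}D_\nu(e^{-i\alpha}\zeta)$. Take
$\alpha=3\pi/4$ on $\bbC^+$ and $\alpha=-\pi/4$ on $\bbC^-$, and set
\[
\Phi=\twomat{U^\alpha_{i\kappa}}{\beta\,U^{\alpha-\pi/2}_{-i\kappa-1}}
{\bar\beta\,U^\alpha_{i\kappa-1}}{U^{\alpha-\pi/2}_{-i\kappa}},\qquad
Y=\Phi\,e^{i\zeta^2\sigma_3/4}\zeta^{-i\kappa\sigma_3}.
\]
Formula \eqref{Dasy} applies to each entry. Its last term occurs only when
$|\Imag\zeta|\le|\Real\zeta|$, and then
$|e^{p^2/2}|=e^{-|\Real\zeta\Imag\zeta|}$. This proves \eqref{Yasy}. Since
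$\zeta^{\pm i\kappa}$ is bounded, it also follows that $|Y|\lesssim1$.

Formula \eqref{Dconn} can be written as
\[
U_\nu^{3\pi/4}-U_\nu^{-\pi/4}=c_\nu U^{\pi/4}_{-\nu-1},\qquad
c_\nu=\frac{\sqrt{2\pi}\,e^{i\pi\nu/2-i\pi/4}}{\Gamma(-\nu)}.
\]
From $|\Gamma(i\kappa)|^2=\pi/(\kappa\sinh\pi\kappa)$ and
$|q|^2=1-e^{-2\pi\kappa}$ we get $c_{i\kappa}=q\beta$ and
$c_{i\kappa-1}=c_{i\kappa}/\kappa=q/\bar\beta$. So the columns of $\Phi$ satisfy
$[\Phi^{(1)}]=q\Phi^{(2)}_+$. The symmetry
$\Phi_{jk}(\zeta)=\overline{\Phi_{3-j,3-k}(\bar\zeta)}$ then gives
$[\Phi^{(2)}]=-\bar q\Phi^{(1)}_-$. These two relations say that
$\Phi e^{i\zeta^2\sigma_3/4}$ satisfies \eqref{jump} with
$(r,\theta)=(q,\zeta^2/4)$. As
$\zeta_+^{i\kappa}=(1-|q|^2)\zeta_-^{i\kappa}$ for $\zeta<0$, the computation
\eqref{factor} gives \eqref{Yjump}. Finally, $\det Y=\det\Phi$ is entire and
bounded, and tends to $1$ along $i\bbR$. So it equals $1$.
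\end{proof}

We insert the model at $z=1$ through the variable
\[
\zeta(z)=4t^{1/2}(z-1)\sqrt{z+2},\qquad\text{so that}\qquad
\zeta^2/4=\theta+8t,\qquad\zeta'(1)=\sqrt{48t}.
\]
Writing $z-1=(\sqrt{z+2})^2-3$, we find
\begin{equation}\label{Imzeta}
\Imag\zeta=4t^{1/2}\big(|z+2|+2\Real z+1\big)\Imag\sqrt{z+2}.
\end{equation}
On $\Omega$ we have $2\Real z\ge-|z|$, and hence $|z+2|^2\ge(|z|-1)^2+3$. So
$\zeta$ maps $\Omega$ into $\bbC^+$, and the mirror image of $\Omega$ into
$\bbC^-$. From now on $Y$ and $w_0^\pm$ are regarded as functions of $z$. Then
$Y^{\pm1}$ is analytic and bounded on both sectors.

\begin{lemma}\label{lem:match}
Choose
\begin{equation}\label{q}
q=r(1)\,e^{-2\chi(1)}(192t)^{i\kappa}e^{-16it}.
\end{equation}
Then on each of $(0,1)$ and $(1,2)$, the only nonzero entry of $w^\pm-w_0^\pm$
is the product of an amplitude vanishing at $1$, a power of $\delta_\pm$, and
$e^{\pm2i\vartheta}$.
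\end{lemma}

\begin{proof}
Note that $|q|=|r(1)|$. On $(0,2)$ we have
\[
\delta_\pm=e^{\chi(1)}(192t)^{-i\kappa/2}\,\gamma_\pm\,\zeta_\pm^{i\kappa},\qquad
\gamma_\pm=e^{\chi_\pm-\chi(1)}
\Big(\frac{(z+1)\sqrt{z+2}}{2\sqrt3}\Big)^{-i\kappa}.
\]
By Lemma \ref{lem:delta}, $\gamma_\pm$ and $1/\gamma_\pm$ are amplitudes equal
to $1$ at $z=1$. By \eqref{q},
\[
q\zeta_\pm^{-2i\kappa}e^{i\zeta^2/2}=r(1)\gamma_\pm^2\,\delta_\pm^{-2}e^{2i\theta},
\qquad
\bar q\zeta_\pm^{2i\kappa}e^{-i\zeta^2/2}
=\overline{r(1)}\gamma_\pm^{-2}\,\delta_\pm^{2}e^{-2i\theta}.
\]
Thus $w_0^\pm$ is given by \eqref{w} with $r$, $\bar r$ and $1-|r|^2$ replaced
by $r(1)\gamma_\pm^2$, $\overline{r(1)}\gamma_\pm^{-2}$ and $1-|r(1)|^2$. These
replacements do not change the values at $z=1$.
\end{proof}

\section{Long-Time Asymptotics in Region I}\label{sec:asy}

\begin{proposition}\label{prop:osc}
For $x<0$, $z_0\le M$ and $\tau\ge1$,
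\[
u=u_{\rm osc}+\calO\big(z_0\tau^{-3/4}\big).
\]
\end{proposition}

Since $z_0\tau^{-3/4}=z_0^{-1/2}(z_0t)^{-3/4}$, this implies Theorem
\ref{thm:main}(i).

\begin{proof}
We may assume \eqref{normal}. Split the integral in \eqref{uN} as
\begin{equation}\label{split}
\int_0^\infty[N]=\int_2^\infty[N]+\int_0^2[NY^{-1}]+\int_0^2[N(I-Y^{-1})].
\end{equation}

\emph{The first term.} By Proposition \ref{prop:apriori}, the entries of
$\delta^{\pm2}N$ are admissible. So \eqref{Njump} and Lemma \ref{lem:osc} show
that this term is $\calO(t^{-3/4})$.

\smallskip

\emph{The second term.} Inverting \eqref{Yjump} gives
$(I+w_0^+)Y_+^{-1}=(I-w_0^-)Y_-^{-1}$. Multiply the first relation in
\eqref{Njump} on the right by this one. Since $w^\pm w_0^\pm=0$, we obtain the
exact identity
\[
[NY^{-1}]=N_+(w^+-w_0^+)Y_+^{-1}+N_-(w^--w_0^-)Y_-^{-1}.
\]
The product of $\delta^{\pm2}$, an entry of $N$ and an entry of $Y^{-1}$ is
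admissible. By Lemma \ref{lem:match}, we can apply Lemma \ref{lem:osc} with
$f(1)=0$. So this term is also $\calO(t^{-3/4})$.

\smallskip

\emph{The third term.} Let $C$ be the circle $|z-1|=1$, oriented
counterclockwise. Apply Cauchy's theorem in the two half-discs, passing to the
boundary as in Lemma \ref{lem:osc}. This gives
\[
\int_0^2[N(I-Y^{-1})]\,dz=-\oint_CN(I-Y^{-1})\,dz .
\]
On $C$ write $y=|\Imag z|$. There $|\zeta|\ge4t^{1/2}$, and
$|\Imag\zeta|\gtrsim t^{1/2}y$ by \eqref{Imzeta}. Since $\det Y=1$, formula
\eqref{Yasy} gives, with an absolute constant $c>0$,
\[
\big(N(I-Y^{-1})\big)_{12}=\frac\beta\zeta
+\calO\Big(t^{-1/2}|N_{11}-1|+\big(t^{-1}+e^{-cty}\big)|N|\Big).
\]
By \eqref{apriori} and \eqref{poisson}, $|N_{11}-1|\lesssim t^{-1/4}y^{-1/2}$
and $|N|\lesssim1+t^{-1/4}y^{-1/2}$. On each quarter of $C$, $y$ is comparable
to the arc length from the real axis. So the integral of the error is at most a
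constant times
\[
\int_0^1\Big(t^{-3/4}y^{-1/2}
+\big(t^{-1}+e^{-c'ty}\big)\big(1+t^{-1/4}y^{-1/2}\big)\Big)dy
\lesssim t^{-3/4},
\]
where $c'>0$ is again absolute. The only zero of $\zeta$ inside $C$ is the
simple zero at $1$. Hence \eqref{split} becomes
\[
\int_0^\infty[N]_{12}\,dz=-\frac{2\pi i\beta}{\sqrt{48t}}+\calO(t^{-3/4}).
\]

By \eqref{uN}, $u=(3t)^{-1/2}\Real\beta+\calO(t^{-3/4})$. By \eqref{beta} and
\eqref{q}, $|\beta|=\sqrt\kappa$ and
\[
\arg\beta=16t-\kappa\log(192t)+\arg\Gamma(i\kappa)-\frac\pi4-\arg r(1)
+2\Imag\chi(1).
\]
Since $2\Imag\chi(1)=-\frac1\pi\int_{-1}^1L(s)(s-1)^{-1}ds$, the main term is
$u_{\rm osc}$.
\end{proof}

\section{The regions II--V}\label{sec:ss}

This section is independent of Sections \ref{sec:conj}--\ref{sec:asy}, and we
drop the normalization \eqref{normal}. Put
\[
\ell=(3t)^{1/3},\qquad s=x/\ell,\qquad\xi=2\ell z,\qquad
R(\xi)=i\,r(z),\qquad k=R(0).
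\]
Then $2\theta=\xi^3/3+s\xi$, $R(-\xi)=\overline{R(\xi)}$ and
$\|R'\|_2\lesssim t^{-1/6}$. Since $|s|=12\cdot3^{-1/3}\tau^{2/3}$, Regions
II--V all lie in $\{s\ge-9M\}$.

Consider the real functions
\[
F(y)=\frac1{2\pi}\int_\bbR R(\xi)e^{i(\xi^3/3+y\xi)}\,d\xi,\qquad
F_0(y)=k\Ai(y).
\]
Thus $F_0$ is obtained from $F$ by freezing $R$ at the origin. On
$L^2(0,\infty)$ define
\[
f(y)=F(s+y),\qquad(\sfH\psi)(y)=\int_0^\infty F(s+y+y')\psi(y')\,dy',
\]
and define $f_0$ and $\sfH_0$ in the same way from $F_0$. The Fourier transform
identifies $\sfH$ with the map $B\mapsto\Pi_-(VB)$ from $\calH^2_+$ to
$\calH^2_-$, where $V=Re^{2i\theta}$. So $\|\sfH\|\le\rho$, and likewise
$\|\sfH_0\|\le|k|\le\rho$. We may therefore set
\[
\sfT=\sfH(1-\sfH^2)^{-1},\qquad\sfT_0=\sfH_0(1-\sfH_0^2)^{-1}.
\]

\subsection{The Marchenko equation}

The operator $\sfH_0^2$ is $k^2$ times the Airy kernel on $(s,\infty)$,
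translated to $(0,\infty)$. By Ablowitz--Segur \cite{AS} (see also \cite{TW}),
the value of $(1-\sfH_0^2)^{-1}f_0$ at $y=0$, as a function of $s$, is the
solution of $P''=sP+2P^3$ asymptotic to $k\Ai(s)$. Equivalently,
\begin{equation}\label{AS}
P(s)=F_0(s)+\langle f_0,\sfT_0f_0\rangle .
\end{equation}
The solution $u$ has a classical representation of the same form.

\begin{lemma}\label{lem:GLM}
We have $\ell\,u(x,t)=F(s)+\langle f,\sfT f\rangle$.
\end{lemma}

\begin{proof}
Regard $A=(m_-)_{11}$ and $B=i(m_+)_{12}$ as functions of $\xi$. The first row
of \eqref{jump} reads
\[
(m_+)_{11}=A-VB,\qquad B=i(m_-)_{12}+\bar VA .
\]
Hence $A-1=\Pi_-(VB)$ and $B=\Pi_+(\bar VA)$. Write
$A-1=\int_0^\infty a(y)e^{-iy\xi}dy$ and $B=\int_0^\infty b(y)e^{iy\xi}dy$. The
two equations become $a=\sfH b$ and $b=f+\sfH a$, so $a=\sfT f$. By
\eqref{recon},
\[
\ell u=\frac1{2\pi}\int_\bbR\bar VA\,d\xi=F(s)+\langle f,a\rangle .\qedhere
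\]
\end{proof}

\subsection{Comparison with the Airy kernel}

\begin{lemma}\label{lem:lin}
For $s\ge-9M$,
\[
|F(s)-F_0(s)|\lesssim t^{-1/6}\langle s\rangle^{-3/4},\qquad
\|f-f_0\|_2\lesssim t^{-1/6}\langle s\rangle^{-1},\qquad
\|\sfH-\sfH_0\|\lesssim t^{-1/6}.
\]
\end{lemma}

\begin{proof}
Let $\omega=e^{i\pi/6}$. For $\xi,\eta\ge0$ we have
$|e^{i(\xi+\omega\eta)^3/3}|\le e^{-\xi^2\eta/2-\eta^3/3}$. Let $W(\xi)$ be the
integral of $e^{i(p^3/3+yp)}\,dp$ along the ray $\xi+\omega\bbR^+$. Then
$W'=-e^{i(\xi^3/3+y\xi)}$, $W(\infty)=0$ and $\Real W(0)=\pi\Ai(y)$. By the
symmetry of $R$, we have $F(y)=-\frac1\pi\Real\int_0^\infty RW'$. Integration by
parts and Fubini's theorem give
\[
F(y)-F_0(y)=\frac1\pi\Real\int_0^\infty R'W\,d\xi
=\frac1\pi\Real\int_0^\infty\omega e^{iy\omega\eta}Q(y,\eta)\,d\eta,
\]
where
\[
Q(y,\eta)=\int_0^\infty R'(\xi)\,e^{i(\xi+\omega\eta)^3/3}e^{iy\xi}\,d\xi .
\]
The Cauchy--Schwarz inequality and Plancherel's theorem give, respectively,
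\[
|Q(y,\eta)|\lesssim t^{-1/6}\eta^{-1/4}e^{-\eta^3/3},\qquad
\|Q(\cdot,\eta)\|_2\lesssim t^{-1/6}e^{-\eta^3/3}.
\]
For $y\ge s$ we have $|e^{iy\omega\eta}|\le e^{-s\eta/2}$. The first two claims
now follow from
\[
\int_0^\infty\eta^{-\mu}e^{-s\eta/2-\eta^3/3}\,d\eta
\lesssim\langle s\rangle^{\mu-1},\qquad\mu=\tfrac14,\ 0 .
\]
By the second claim, the squared Hilbert--Schmidt norm of $\sfH-\sfH_0$ is
\[
\int_s^\infty\|F-F_0\|_{L^2(s',\infty)}^2\,ds'\lesssim t^{-1/3}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:ss}
For $t\ge1$ and $s\ge-9M$,
\[
u=u_{\rm ss}+\calO\big(t^{-1/2}\langle s\rangle^{-3/4}\big).
\]
\end{proposition}

\begin{proof}
The series $\sfT=\sum_{j\ge0}\sfH^{2j+1}$ and its analogue for $\sfT_0$ show
that $\|\sfT\|+\|\sfT_0\|\lesssim1$ and
$\|\sfT-\sfT_0\|\lesssim\|\sfH-\sfH_0\|$. The decay of $\Ai$ and Lemma
\ref{lem:lin} give $\|f_0\|_2+\|f\|_2\lesssim\langle s\rangle^{-1}$. Subtracting
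\eqref{AS} from the formula of Lemma \ref{lem:GLM}, we get
\begin{align*}
|\ell u-P(s)|&\lesssim|F(s)-F_0(s)|+\big(\|f\|_2+\|f_0\|_2\big)\|f-f_0\|_2
+\|f_0\|_2^2\,\|\sfH-\sfH_0\|\\
&\lesssim t^{-1/6}\langle s\rangle^{-3/4}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)--(v)}]
Part (iii) is immediate from Proposition \ref{prop:ss}. It implies (ii), because
$(z_0t)^{-3/4}=t^{-1/2}\tau^{-1/4}$. Part (iv) follows from
$\langle s\rangle^{-3/4}\lesssim\tau^{-1/2}$. In Region V we have
$s\gtrsim t^{2/3}$, so the error is $\calO(t^{-1})$. Moreover
$|P(s)|\lesssim\langle s\rangle^{-1}$ by \eqref{AS}, so
$u_{\rm ss}=\calO(t^{-1})$ there as well.
\end{proof}

\begin{remark}\label{rem:rho}
In this section $\rho$ served only to keep $\|\sfH\|$ and $\|\sfH_0\|$ away from
$1$. The Airy kernel on $(-9M,\infty)$ has norm less than $1$ \cite{TW}, so
$\|\sfH_0\|\le c(M)<1$ for all $|k|\le1$. By Lemma \ref{lem:lin},
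$\|\sfH\|\le(1+c(M))/2$ once $t$ is large in terms of $M$ and $\|r'\|_2$. For
such $t$, the constants in (ii)--(v) do not depend on $\rho$.

The constant in (i) must depend on $\rho$. Take $r_*\in C_c^\infty$ with the
symmetry in \eqref{r} and $\|r_*\|_\infty=|r_*(1)|=1$. Let $r=\rho r_*$ and
$\rho\uparrow1$. For fixed $(x,t)$, the operator $\sfH$ built from $r_*$ is
compact. Its norm is less than $1$, since otherwise a nonzero $B\in\calH^2_+$
would vanish outside the support of $R$. By Lemma \ref{lem:GLM}, $u(x,t)$ stays
bounded. Now fix $z_0=1$ and any two times $t_1\ne t_2$. The two phases of
$u_{\rm osc}$ differ by a constant plus $\kappa\log(t_1/t_2)$, and $\kappa$
tends continuously to $\infty$. The two cosines therefore cannot both tend to
zero, and $u_{\rm osc}$ is unbounded at one of the two times.
\end{remark}

\section{Global approximation of solutions}

We follow the argument used for $L^2$ data at the end of \cite{CL}, which covers
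all $k\ge0$ at once. By \cite{HGKV}, the flow of \eqref{MKDV} on the Schwartz
class extends uniquely to a jointly continuous map $\bbR\times L^2\to L^2$. For
$k\ge\frac14$ it yields the strong solutions of \cite{KPV}, since these are also
limits of Schwartz solutions.

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Choose real Schwartz functions $u_{0,n}\to u_0$ in $H^{0,1}$. The corresponding
Schwartz solutions $u_n$ are given by \eqref{recon}; see \cite{DZ93}. Their
reflection coefficients $r_n$ converge to $r$ in $H^1$, and hence uniformly. So
Theorem \ref{thm:main} applies to $u_n$ with constants independent of $n$.

Fix $t\ge1$. Then $u_n(t)\to u(t)$ in $L^2$, and along a subsequence almost
everywhere. The leading terms converge pointwise. For $u_{\rm ss}$ this follows
from \eqref{AS}. For $u_{\rm osc}$ it follows by dominated convergence in
\eqref{phi}, where the integrands are $\calO(|s-z_0|^{-1/2})$ uniformly in $n$;
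if $r(z_0)=0$, the factor $\kappa^{1/2}$ tends to zero instead. Thus (i)--(v)
pass to the limit.
\end{proof}

\end{document}
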